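# A Decision Procedure for Linear Single-Rule Datalog

Claude

*Autonomous unpublished manuscript*

### Uniform Boundedness for One Rule and for Arity Two

**Abstract.** We give a decision procedure for the uniform boundedness of Datalog programs that consist of one linear rule. It applies to rules of any arity, with arbitrary repetitions of variables and predicates. It runs in nondeterministic triply exponential time, and for every fixed arity $k\ge2$ the problem is NP-complete. The procedure uses a type abstraction resembling the one that Matheja, Pagel and Zuleger developed for separation logic.

We also show that the restriction to one rule cannot be dropped: uniform boundedness is undecidable for linear programs in which every predicate is binary. These results settle two cases left open by the work on Datalog boundedness in the 1980s and 1990s.

## 1 Introduction

Datalog extends conjunctive queries with recursion. A program is evaluated in rounds, and the number of rounds usually grows with the database. A program is *uniformly bounded* if a fixed number of rounds suffices on every database, whatever initial facts it contains. The recursion can then be replaced by a finite union of conjunctive queries.

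Gaifman et al. [5] showed that boundedness is undecidable in general. Later work looked for the exact border. On the positive side, the problem is decidable for monadic programs [4]. For programs with a single linear rule, called *linear sirups*, Ioannidis [8], Naughton [12], and Naughton and Sagiv [13] gave criteria under syntactic restrictions. Vardi [15] proved NP-completeness when the recursive predicate of such a rule is binary.

On the negative side, Hillebrand et al. [7] proved that uniform boundedness is undecidable at arity three. Marcinkowski [9] extended this to linear programs of arity three. He also proved undecidability for single rules that need not be linear.

Two cases are not covered by these results and, to our knowledge, have remained open: linear sirups of arbitrary arity, and programs of arity two. We settle both.

*Boundedness through types.* Matheja, Pagel and Zuleger [10] compare inductive definitions in separation logic by studying partial derivations of one definition on the structures generated by another. They project each partial derivation onto its interface and abstract from the identity of unnamed locations. The resulting *types* are finite in number and can be composed.

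We use a similar abstraction for the derivations of a rule on its own unfolding. Our types record how a partial derivation connects the elements of its interface, and they forget where in the unfolding those elements lie. Unlike in [10], partial derivations of equal type are not interchangeable, because the forgotten positions can act as counters. Our main lemma shows that, *if the rule is bounded*, wrong counter values can be repaired at small cost. A bounded rule therefore has a short certificate of boundedness.

*Contributions.*

- We characterize the uniformly bounded linear sirups by the existence of a *cut* in a periodic structure (Theorem 4.6).
- We prove that uniform boundedness is undecidable for linear programs with only binary predicates (Theorem 5.1). Arity two is optimal by [4].
- We prove that uniform boundedness of linear sirups is decidable (Theorem 9.1).
- We show that this problem is NP-complete for each fixed arity $k\ge2$ (Theorem 9.2), extending Vardi's result from $k=2$.

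*Borrowed ideas.* We use canonical databases as in Chandra and Merlin [3]. Applying Simon's factorization theorem [14] to connectivity in path-like structures follows Bojańczyk and Pilipczuk [2]. The undecidability proof uses the familiar scheme in which detecting a halting computation makes all facts derivable [5, 7]. It also uses words built from $p$-adic expansions for two primes. Such words go back to Aanderaa and Lewis [1], and our labelling by last nonzero digits is close to that of Greenfeld and Tao [6].

*Organization of the article.* Sections 2 and 3 fix notation and recall Datalog. Section 4 turns linear rules into periodic structures. Section 5 proves undecidability and is independent of the later sections. Section 6 outlines the decision procedure, Sections 7 and 8 develop it, and Section 9 analyzes its complexity. Three proofs from Section 5 are deferred to the appendix.

## 2 Notation

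*Structures.* A structure $A$ consists of a set of elements and a set of relational atoms over them. Its size $\|A\|$ is the number of elements plus the number of atoms. A homomorphism maps elements to elements so that atoms are sent to atoms. Maps are applied to tuples entrywise, and $[s]=\{1,\dots,s\}$.

*Words and numbers.* A *factor* of a finite or infinite word is a finite contiguous subword. For a prime $p$ and an integer $z\neq0$, we write $\nu_p(z)$ for the exponent of $p$ in $z$.

## 3 Datalog and Uniform Boundedness

A *rule* has the form $H\leftarrow B_1,\dots,B_j$, where $H$ and the $B_i$ are atoms over variables, and every variable of the head $H$ occurs in the body. A *program* is a finite set of rules. A predicate is *intensional* if it occurs in some head. A program is *linear* if each body has at most one intensional atom, and *binary* if all its predicates have arity at most two.

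A *database* is a finite structure. It may contain facts for the intensional predicates too. One *round* of evaluation adds the heads of all rule instances whose bodies hold.

**Definition 3.1 (Uniform boundedness).** A program is *uniformly bounded* if there is an $N$ such that, on every database, no fact is added after round $N$.

A *linear sirup* of arity $k\ge1$ is a single rule
$$r:\qquad P(x_1,\dots,x_k)\leftarrow P(y_1,\dots,y_k),\ \beta ,$$
where $\beta$ is a conjunction of atoms that do not mention $P$. The variables $x_i,y_j$ need not be distinct. We write $|r|$ for the length of the rule.

In a structure, we write $\bar a\to\bar b$ if some assignment satisfies $\beta$ and sends $\bar x$ to $\bar a$ and $\bar y$ to $\bar b$.

**Lemma 3.2.** *The rule $r$ is uniformly bounded iff there is an $N$ such that, in every database, any two tuples joined by a $\to$-path are joined by one of length at most $N$.*

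*Proof.* The fact $P(\bar a)$ is present after $n$ rounds iff a path of length at most $n$ leads from $\bar a$ to an initial $P$-fact. This shows that the condition suffices. For necessity, consider databases with a single initial $P$-fact. ∎

## 4 Linear Rules as Periodic Structures

### 4.1 Blocks, Runs and Cuts

Fix a finite set $K$ of *anchors*. Blocks and the structures assembled from them contain $K$, and homomorphisms between such structures must fix $K$ pointwise.

**Definition 4.1 (Block).** A *block of width $s$* is a finite structure $A$ with two $s$-tuples $\mathrm{in}(A)$ and $\mathrm{out}(A)$. Their $2s$ entries are pairwise distinct and are not anchors.

The structure $A^{\mathbb Z}$ is formed from copies $A_t$, $t\in\mathbb Z$, by sharing the anchors and identifying $\mathrm{out}(A_{t-1})$ with $\mathrm{in}(A_t)$. This common tuple is the *interface* $I_t$. The copies $A_0,\dots,A_{n-1}$ form the structure $A^n$.

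Let $B$ be a block and $T=B^{\mathbb Z}$. The *shift* $\tau$ is the automorphism of $T$ that moves each copy to the next one. A *shift of a tuple* is its image under a power of $\tau$. The *position* of a non-anchor element is the largest $t$ such that $B_t$ contains it. Two non-anchors in a common atom have positions that differ by at most one.

The *double* $2B$ consists of two copies of $B$ that share the anchors, with the interface tuples concatenated. Thus $2T:=(2B)^{\mathbb Z}$ consists of two *halves*, each a copy of $T$, glued along $K$. Let $\iota_1,\iota_2\colon T\to2T$ be their embeddings. Shifting only one half, and exchanging the halves, are automorphisms of $2T$. For $e\in\mathbb Z$, the homomorphism $\mathrm{fold}_e\colon2T\to T$ is defined by
$$\mathrm{fold}_e\circ\iota_1=\mathrm{id},\qquad \mathrm{fold}_e\circ\iota_2=\tau^e .$$

**Definition 4.2 (Run).** A *run* of a block $A$ in $T$, of length $n\ge1$, is a homomorphism $f\colon A^n\to T$. It leads *from* $f(I_0)$ *to* $f(I_n)$.

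Runs can be shifted, and runs with matching ends can be concatenated.

**Definition 4.3 (Cut).** A *cut* of $B$ is a homomorphism $h\colon T\to2T$ that, for some $b\ge1$, equals $\iota_1$ on all $B_t$ with $t<0$ and equals $\iota_2$ on all $B_t$ with $t\ge b$. The block is *cuttable* if it has a cut.

**Lemma 4.4.**

1. *$B$ is cuttable iff $B$ has a run in $2T$ from $\iota_1(I_0)$ to a shift of $\iota_2(I_0)$.*
2. *If $B$ is cuttable, then so is $2B$.*

*Proof.* (1) A cut restricts to such a run. Conversely, given such a run of length $b$, shift the second half of $2T$ so that the run ends in $\iota_2(I_b)$. Then extend it by $\iota_1$ to the left and by $\iota_2$ to the right.

(2) Apply a cut of $B$ to each half of $2T$ separately. ∎

### 4.2 The Block of a Rule

Let $r$ be a linear sirup of arity $k$ with variable set $V$. For each $t\in\mathbb Z$, take an *instance* of $r$ on the variables $V\times\{t\}$. Let $\Gamma$ be the graph on $V\times\mathbb Z$ that has, for all $i\in[k]$ and $t\in\mathbb Z$, an edge *of kind $i$* between $(y_i,t)$ and $(x_i,t+1)$. We call its connected components *classes*.

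The *unfolding* $S$ has the classes as elements. Its atoms are the images of the atoms of $\beta$ in all instances. Let $\sigma$ be the automorphism of $S$ that moves each instance to the next one. Let $\bar a_t$ be the tuple of classes of $\bar x$ in instance $t$, which is also the tuple of classes of $\bar y$ in instance $t-1$. Then $\bar a_t\to\bar a_{t+1}$ holds in $S$.

**Lemma 4.5.** *A finite class has at most $k$ edges, so it lies within $k+1$ consecutive instances. There are at most $k$ infinite classes. Each of them meets every instance and is fixed by $\sigma^{k!}$.*

*Proof.* A class with two edges of the same kind is invariant under a nonzero power of $\sigma$. It is therefore infinite and has an edge between any two consecutive instances. Every other class has at most $k$ edges. Only $k$ edges join two given consecutive instances, so there are at most $k$ infinite classes, and $\sigma$ permutes them. ∎

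Let $K$ be the set of infinite classes and $\kappa=k!$. The block $B_r$ consists of the elements and atoms of instances $0,\dots,\kappa-1$. The tuple $\mathrm{in}(B_r)$ lists the finite classes that meet both instance $-1$ and instance $0$, and $\mathrm{out}(B_r)=\sigma^\kappa(\mathrm{in}(B_r))$. These tuples are disjoint because $\kappa\ge k$.

Hence $B_r$ is a block of width at most $k$ and size at most $k!\,|r|$. Moreover, $S=B_r^{\mathbb Z}$ with $\tau=\sigma^\kappa$.

**Theorem 4.6.** *A linear sirup $r$ is uniformly bounded iff $B_r$ is cuttable.*

*Proof.* Suppose that $r$ is uniformly bounded, with $N$ as in Lemma 3.2. Put $n=k(N|r|+2)$. The path from $\bar a_0$ to $\bar a_n$ lies in a finite substructure of $S$. So $S$ has a path of some length $m\le N$ between these tuples.

Map $(v,t)\in V\times\mathbb Z$ to

- its own class, if $t<0$;
- the value of $v$ in step $t$ of the short path, if $0\le t<m$;
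- the image of its class under $\sigma^{n-m}$, if $t\ge m$.

This map is constant along the edges of $\Gamma$, so it induces a map $g\colon S\to S$ that preserves atoms. Every anchor meets a negative instance and an instance $t\ge m$. Hence both $g$ and $\sigma^{n-m}$ fix $K$.

Call an element *live* if $g$ does not send it to $K$, and join two live elements if they occur in a common atom. Let $X$ be the set of live elements connected to a live element that meets a negative instance.

We claim that no element of $X$ meets an instance $t\ge m$. Otherwise, take a shortest connecting path. Its inner elements meet only the instances $0,\dots,m-1$, so it has $j\le N|r|+2$ elements. Its image under $g$ is a sequence of $j$ finite classes in which consecutive classes meet a common instance. The first class meets a negative instance, and the last meets an instance $t\ge n$. Lemma 4.5 then gives $n\le jk-1$, contradicting the choice of $n$.

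Now define $h=\iota_1\circ g$ on $X$, and $h=\iota_2\circ\sigma^{m-n}\circ g$ elsewhere. The live elements of an atom lie either all in $X$ or all outside it. On elements that are not live, the two formulas agree. So $h$ is a homomorphism, and by the claim it is a cut.

Conversely, let $h$ be a cut with parameter $b$, and put $g=\mathrm{fold}_1\circ h$. Then $g(\bar a_0)=\bar a_0$ and $g(\bar a_{b\kappa})=\bar a_{(b+1)\kappa}$. Choose $c>(b+1)\kappa$ such that $g$ maps all elements and atoms of $B_r^{\,b}$ into the part $S'$ of $S$ formed by the instances in $[-c,c)$. Then choose $c'\ge c$ such that any two vertices of $V\times[-c,c)$ in the same class are connected in $\Gamma$ within $V\times[-c',c')$.

Consider a $\to$-path of length $2c'$ in any database, with its steps indexed by $[-c',c')$. By the choice of $c'$, the assignments of its steps induce a homomorphism $\chi$ from $S'$ to the database. The composite $\chi\circ g$ yields a path of length $b\kappa$ from $\chi(\bar a_0)$ to $\chi(\bar a_{(b+1)\kappa})$. This can replace a subpath of length $(b+1)\kappa$. So every path of length $2c'$ can be shortened, and $r$ is uniformly bounded. ∎

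**Example 4.7.** For $P(x,z)\leftarrow P(y,z),E(x,y)$, the unfolding is an infinite directed path together with an isolated anchor $z$. It has no cut. After adding $E(x,z),E(z,y),E(z,z)$ to the body, there is a cut, which sends one vertex of the path to $z$.

## 5 Beyond a Single Rule: An Undecidability Proof

Before turning to the decision procedure, we show that it cannot be extended to several linear rules.

**Theorem 5.1.** *Uniform boundedness is undecidable for linear binary programs.*

A linear binary program can move two pointers along the labelled paths of a database. The difficulty is that the database is arbitrary, so there is no starting point from which a computation could be checked. We overcome this with a word that can be verified, and used for computing, from any position.

A *two-tape automaton* over an alphabet $\Sigma$ has finitely many transitions $(q,u,v,q')$ with $u,v\in\Sigma^+$, an initial state $q_0$, and a final state $q_f\ne q_0$. It accepts the pairs obtained by concatenating the labels along a path from $q_0$ to $q_f$. The accepted relations are effectively closed under union. A word *avoids* a relation $R$ if it has no factors $u,v$ with $(u,v)\in R$. The two factors may overlap.

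### 5.1 A Self-Checking Word

Throughout, $p\in\{11,13\}$. Put $\mathrm{lev}(0)=0$. For $n\ge1$, let $\mathrm{lev}(n)$ be the element of $\{1,2,3,4\}$ congruent to $n$ modulo $4$. The value $\ell=\mathrm{lev}(n)$ determines $\mathrm{lev}(n+1)$, which we denote by $\ell^+$.

Let $\Lambda_p=\{0,\dots,4\}\times\{1,\dots,p-1\}$. The first component of a letter is its *level*. For $z=p^nz'$ with $p\nmid z'$, define
$$\lambda_p(z)=(\mathrm{lev}(n),\ z'\bmod p)\in\Lambda_p .$$
Note that $\lambda_p(z+d)=\lambda_p(z)$ whenever $\nu_p(d)>\nu_p(z)$.

Let $\Sigma=\Lambda_{11}\times\Lambda_{13}$, and write $u_p$ for the $\Lambda_p$-track of a word $u$ over $\Sigma$. The *ruler* is the infinite word $\rho$ whose letter at position $z\ge1$ is $(\lambda_{11}(z),\lambda_{13}(z))$. The substitution
$$\mu_p(\ell,j)=(0,1)(0,2)\cdots(0,p-1)(\ell^+,j)$$
satisfies $\mu_p(\lambda_p(z))=\lambda_p(pz-p+1)\cdots\lambda_p(pz)$.

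**Definition 5.2 (Conflict).** A word $\alpha_0\alpha_1\alpha_2\alpha_3$ over $\Lambda_p$ is an *$\ell$-window with phase* $e\in\mathbb Z/p$ if $\alpha_i=(\ell,(e+i)\bmod p)$ whenever $e+i\not\equiv0\pmod p$.

A *mismatch* of two words of equal length is a position at which they differ. The words have a *conflict* if there are four consecutive mismatches $i_0<i_1<i_2<i_3$ such that:

- the three gaps $i_1-i_0$, $i_2-i_1$, $i_3-i_2$ are congruent modulo $3$; and
- there is no $\ell$ for which both words, read at these four positions, give $\ell$-windows.

Let $R_p$ be the set of pairs $(u,v)$ with $|v|=p|u|$ such that $\mu_p(u_p)$ and $v_p$ have a conflict. A two-tape automaton accepts $R_p$. It reads one letter of $u$ and $p$ letters of $v$ per transition, guesses the four mismatches, and counts the gaps modulo $3$.

**Lemma 5.3.** *The ruler avoids $R_{11}\cup R_{13}$.*

*Proof.* See Appendix A.1. ∎

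**Lemma 5.4.** *A bi-infinite word that avoids $R_{11}\cup R_{13}$ contains every factor of the ruler.*

*Proof.* See Appendix A.2. ∎

### 5.2 Encoding Counter Machines

Let $M$ be a two-counter machine whose counters are named $11$ and $13$. Its control graph has edges labelled $\mathrm{inc}_p$, $\mathrm{dec}_p$ and $\mathrm{zero}_p$. The instruction $\mathrm{dec}_p$ requires counter $p$ to be positive, and $\mathrm{zero}_p$ requires it to be zero. It is undecidable whether the halting state is reachable from the initial state with both counters zero [11].

Give these three instructions the *speeds* $(a,b)=(1,p)$, $(p,1)$ and $(1,1)$, respectively. The instruction then changes each counter $p'$ by $\nu_{p'}(b)-\nu_{p'}(a)$.

We define a relation $R_M$. Consider a path of $m$ instructions from the initial state to the halting state, with speeds $(a_i,b_i)$. Consider also factorizations $u=u^0\cdots u^m$ and $v=v^0\cdots v^m$ in which $u^0$ and $v^0$ are single letters. The *active piece* of stage $i$ is $u^i$ if $i$ is even, and $v^i$ if $i$ is odd. The other piece is *passive*. Let $\alpha_{i,p}$ and $\pi_{i,p}$ be the levels, on track $p$, of the last letters of the active and the passive piece.

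We put $(u,v)\in R_M$ if these data can be chosen so that, for both primes $p$:

- **(M1)** $\alpha_{0,p}=0$.
- **(M2)** $\pi_{i,p}\equiv\alpha_{i,p}+2\pmod4$ for all $i\ge0$.
- **(M3)** For each $i\ge1$ there is a $t\ge1$ such that the passive piece has length $a_it$ and the active piece has length $b_it$.
- **(M4)** For $i\ge1$, we have $\alpha_{i,p}\equiv\alpha_{i-1,p}+\nu_p(b_i)-\nu_p(a_i)\pmod4$. If instruction $i$ is $\mathrm{zero}_p$, then $\alpha_{i,p}=0$.

A two-tape automaton accepts $R_M$. During stage $i$, each transition reads $a_i$ passive and $b_i$ active letters, and the automaton guesses where the stage ends.

**Lemma 5.5.** *The ruler avoids $R_M$ iff $M$ does not halt.*

*Proof.* See Appendix A.3. ∎

**Corollary 5.6.** *Let $R=R_{11}\cup R_{13}\cup R_M$. If $M$ does not halt, then the ruler avoids $R$. If $M$ halts, then there is an $N$ such that no word of length $N$ avoids $R$.*

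*Proof.* The first claim follows from Lemmas 5.3 and 5.5. If arbitrarily long words avoid $R$, then by compactness so does a bi-infinite word. By Lemma 5.4 the ruler then avoids $R$, so $M$ does not halt. ∎

### 5.3 The Reduction

*Proof of Theorem 5.1.* Take a two-tape automaton for $R$. We use a binary edge predicate for each letter of $\Sigma$. For a word $u$, let $u(x,x')$ abbreviate a path of atoms labelled $u$ from $x$ to $x'$, with fresh inner variables.

The intensional predicates are $C$ and one $P_q$ for each state $q$. For all transitions $(q,u,v,q')$, all letters $a,b\in\Sigma$, and all intensional predicates $H$, the program has the rules
$$
\begin{aligned}
&(1)& P_{q'}(x',y')&\leftarrow P_q(x,y),\ u(x,x'),\ v(y,y'),\\
&(2)& C(x',y')&\leftarrow C(x,y),\ a(x,x'),\ b(y,y'),\\
&(3)& P_{q_0}(x,y)&\leftarrow a(x,x'),\ b(y,y'),\\
&(4)& H(x',y')&\leftarrow P_{q_f}(x,y),\ a(x'',x'),\ b(y'',y').
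\end{aligned}
$$

Suppose that $M$ does not halt. Take a path on the vertices $0,\dots,n$, labelled by a prefix of $\rho$, together with the fact $C(0,0)$. The first $P_{q_f}$-fact to be derived would come from rule (3) followed by rules (1). It would exhibit two factors of $\rho$ related by $R$. So no such fact is derived, and $C(n,n)$ takes $n$ rounds. The program is not uniformly bounded.

Suppose that $M$ halts. Let $N$ be as in Corollary 5.6, and consider any database.

If the database has a walk with $N$ edges, then rules (3) and (1) derive a $P_{q_f}$-fact within $N+1$ rounds. In the next round, rule (4) adds every intensional fact whose two arguments have incoming edges. These include all possible conclusions of (1), (2) and (4). The conclusions of (3) are present after the first round.

If there is no such walk, then no derivation has $N$ consecutive applications of (1) and (2). A shortest derivation uses (4) at most once, because any $P_{q_f}$-fact serves equally well as its premise. So it has length at most $2N$.

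In both cases, $2N+2$ rounds suffice. ∎

## 6 Towards a Finite Abstraction of Runs

This section is informal. By Theorem 4.6 and Lemma 4.4, we must decide whether a certain run exists. It suffices to bound the length of a shortest one.

### 6.1 First Attempt: Tuples up to Shifts

If two interfaces of a run carry the same tuple up to a shift, then the segment between them can be deleted. But there are infinitely many tuples up to shifts. Two entries can drift apart and be required to meet again later, so their distance behaves like a counter with a zero test.

### 6.2 Second Attempt: Projecting onto Connectivity

Elements that a run sends to anchors separate the rest of the run into pieces, and each piece can be shifted independently. We may therefore forget positions and remember only which interface elements belong to a common piece.

This abstraction is finite and compositional, but it loses information. Suppose that two pieces cross a long segment at different speeds. Deleting the segment changes their relative position.

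### 6.3 Restoring the Lost Information

Suppose that the target has a cut, however long. A moving piece can be sent through this cut and can leave it at any position we choose. If at least two pieces cross the segment, then each is narrower than the whole run. By induction on the width, each moving piece has a *short* way of making such a jump. We can then delete many segments and correct all the resulting errors with one short insertion.

## 7 The Type Abstraction

Fix a block $A$ of width $s$ and a run $f\colon A^n\to T=B^{\mathbb Z}$. A non-anchor element of $A^n$ is *dead* if $f$ sends it to $K$, and *live* otherwise. The position of a live element is the position of its image.

### 7.1 Segments and Their Projections

For $0\le t<t'\le n$, the *segment* $[t,t']$ consists of the copies $A_t,\dots,A_{t'-1}$ and has length $t'-t$. Its graph $G[t,t']$ has the non-anchor elements of these copies as vertices. Two live elements are adjacent if they occur in a common atom of the segment. Dead elements are isolated. The positions of adjacent elements differ by at most one.

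**Definition 7.1 (Type).** The *type* of $[t,t']$ is the partition of $\{\mathrm{in},\mathrm{out}\}\times[s]$ that records which entries of $I_t$ and $I_{t'}$ are connected in $G[t,t']$.

To compose two such partitions, identify the out-indices of the first with the in-indices of the second. Then join overlapping classes and discard the identified indices. This is the product of the partition monoid, which has at most $(2s)^{2s}$ elements. The type of $[t,t'']$ is the product of the types of $[t,t']$ and $[t',t'']$, because the two graphs share only $I_{t'}$.

**Lemma 7.2 (Relocation).** *Let $Y$ be a union of components of $G[t,t']$. Replacing $f$ by $\tau^e\circ f$ on $Y$ gives a homomorphism on the segment. If $Y$ avoids $I_t$ and $I_{t'}$, this gives a run with the same ends and the same types as $f$.*

*Proof.* The live elements of an atom lie in one component, and $\tau$ is an automorphism that fixes $K$. ∎

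### 7.2 Uniform Stretches

An *$L$-uniform stretch* is a sequence $t_0<\dots<t_m$, with $m\ge2$, whose segments $[t_i,t_{i+1}]$ have length at most $L$ and all have the same idempotent type $\varepsilon$. Every segment $[t_i,t_j]$ then has type $\varepsilon$. We call $I_{t_1},\dots,I_{t_{m-1}}$ the *inner interfaces*, and we put $G=G[t_0,t_m]$.

**Lemma 7.3 (Strands).** *There is an equivalence $\approx$ on $[s]$, with distinct classes $C_1,\dots,C_w$ for some $w\ge0$, such that:*

1. *Entries $a$ and $b$ of an inner interface $I_{t_i}$ are connected in $G$ iff $a\approx b$. In that case they are connected in $G[t_{i-1},t_{i+1}]$.*
2. *$G$ has components $X_1,\dots,X_w$, called strands, such that $X_j$ meets each inner interface exactly at the indices $C_j$. Strands consist of live elements.*
3. *Every other component of $G$ meets at most one of $I_{t_0},\dots,I_{t_m}$.*

*Proof.* Let $\approx$ be generated by the pairs $(a,b)$ such that $\varepsilon$ relates $(\mathrm{in},a)$ to $(\mathrm{in},b)$, or $(\mathrm{out},a)$ to $(\mathrm{out},b)$. A path between entries of $I_{t_i}$ splits into subpaths with ends in $I_{t_i}$, each lying on one side of it. The segments $[t_0,t_i]$, $[t_{i-1},t_i]$, $[t_i,t_{i+1}]$ and $[t_i,t_m]$ all have type $\varepsilon$. This proves (1).

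Let $Z_1,\dots,Z_w$ be the classes of $\varepsilon$ that contain both an in-index and an out-index. Take $(\mathrm{in},a),(\mathrm{out},b)\in Z_j$. Since $[t_0,t_2]$ has type $\varepsilon$, there is a path in $G[t_0,t_2]$ from entry $a$ of $I_{t_0}$ to entry $b$ of $I_{t_2}$. Let $b'$ and $a'$ be the first and the last entry of $I_{t_1}$ on this path. Then $(\mathrm{out},b')$ and $(\mathrm{in},a')$ belong to $Z_j$. Hence $b\approx b'\approx a'\approx a$.

All indices occurring in $Z_j$ thus lie in one $\approx$-class $C_j$. By (1), the components that correspond to $Z_j$ in the segments $[t_i,t_{i+1}]$ all lie in one component $X_j$ of $G$. This component meets each inner interface exactly at $C_j$. It has more than one vertex, so its vertices are live. The $X_j$ are distinct because $[t_0,t_m]$ has type $\varepsilon$. This proves (2).

Finally, a component that meets two of the interfaces contains a path across some segment $[t_i,t_{i+1}]$. It is therefore a strand, which proves (3). ∎

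We divide the live elements of $G$ into *parts*. For $2\le j\le w$, let $Y_j=X_j$ and $D_j=C_j$. Let $Y_1$ contain all other live elements, and let $D_1$ contain all other indices. There are $\max(w,1)$ parts. If $w\ge2$, then $|D_j|<s$ for every $j$.

For an integer vector $\mathbf e$ with one entry per part, let $\tau^{\mathbf e}$ act on $s$-tuples by applying $\tau^{e_j}$ at the indices in $D_j$.

**Definition 7.4 (Loop).** A segment $[t,t']$ between inner interfaces is a *loop with displacement* $\boldsymbol\delta$ if $f(I_{t'})=\tau^{\boldsymbol\delta}f(I_t)$. Part $j$ *moves* in the loop if $\delta_j\ne0$.

**Lemma 7.5 (Loops are frequent).** *Let $W=2L\|A\|$ and $Q=((2W+1)\|B\|)^s$. After relocating components that avoid $I_{t_0}$ and $I_{t_m}$, any $Q+1$ inner interfaces include two that delimit a loop.*

*Proof.* By Lemma 7.3(1), connected live entries of an inner interface have positions at distance at most $W$.

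Consider a live component that is not a strand and meets an inner interface. By Lemma 7.3(3), it meets no other interface of the stretch. Relocate it so that one of its entries in that interface has the same position as the entry with index $\min C_1$. If $w=0$, use position $0$ instead.

At each inner interface, the live entries of each part now lie within distance $W$ of a reference position. Shift each part so that its reference position becomes $0$. Every entry is then an anchor or has a position in $[-W,W]$, so at most $Q$ tuples can result. Two interfaces that give the same tuple delimit a loop. ∎

## 8 Shortening Runs

We first show that a cut of the target lets a moving part jump.

**Lemma 8.1 (Jumps).** *Let $B$ be cuttable and $T=B^{\mathbb Z}$. Suppose that a block $A'$ has a run of length one in $T$ from $\bar u$ to $\tau^\delta\bar u$, where $\delta\ne0$. Then $A'$ has a run in $2T$ from $\iota_1\bar u$ to a shift of $\iota_2\bar u$.*

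*Proof.* Map copy $t$ of $A'$ by the given run followed by $\tau^{t\delta}$. This defines a homomorphism $\varphi\colon A'^{\,\mathbb Z}\to T$. Let $h$ be a cut of $B$.

Suppose that $\delta>0$. Since $A'$ is finite, $h\circ\varphi$ equals $\iota_1\circ\varphi$ on all sufficiently early copies and $\iota_2\circ\varphi$ on all sufficiently late ones. Restrict it to a long enough segment, and shift the result so that it starts at $\iota_1\bar u$.

For $\delta<0$, do the same after exchanging the halves of $2T$. ∎

We use the following form of Simon's theorem.

**Theorem 8.2 (Simon [14]).** *Every nonempty sequence of elements of a finite semigroup $M$ is the sequence of leaves of an ordered tree of height at most $9|M|$ with the following properties. Each inner node is labelled by the product of the labels of its children. If a node has at least three children, they all carry the same idempotent.*

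Define
$$c_0=1,\qquad c_s=(22\,s\,c_{s-1})^{9(2s)^{2s}}.$$
This sequence is increasing, and $c_s=2^{2^{O(s^2\log s)}}$.

**Theorem 8.3 (Short runs).** *Let $B$ be cuttable, let $A$ be a block of width at most $s$, and put $z=\|A\|+\|B\|+2$. If $A$ has a run in $B^{\mathbb Z}$ from $\bar u$ to $\bar v$, then it has a run of length at most $z^{c_s}$ from $\bar u$ to a shift of $\bar v$.*

*Proof.* We use induction on $s$, simultaneously for all $A$ and $B$. For $s=0$, the restriction of the run to its first copy suffices. Let $A$ have width exactly $s\ge1$, and let $f$ be a shortest run from $\bar u$ to a shift of $\bar v$.

**Claim.** *Every $L$-uniform stretch $t_0<\dots<t_m$ of $f$ satisfies $m\le y^{21sc_{s-1}}$, where $y=Lz$.*

Apply Lemma 7.5, which changes neither the length nor the ends of $f$. Since $y\ge2$, we have $Q\le(5y^2)^s\le y^{5s}$.

*Case $w\le1$.* There is only one part, so the two ends of a loop differ by a common shift. We could delete the loop and shift the rest of the run back, contradicting minimality. So there is no loop, and $m\le Q+1$.

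*Case $w\ge2$.* We proceed in three steps.

*Step 1: Splitting a loop into narrower blocks.* Let $[t,t']$ be a loop of length at most $QL$, with displacement $\boldsymbol\delta$. For each part $j$, define a block $A^{(j)}$ as follows.

- Its elements are the anchors and the elements of $Y_j$ in the loop.
- Its atoms come from the atoms of the loop that contain an element of $Y_j$. In each such atom, every dead element is replaced by its image under $f$.
- Its interface tuples are the live entries of $I_t$ and $I_{t'}$ with index in $D_j$.

By the definition of a loop, the same indices are dead at $t$ and $t'$, and they carry the same anchors. So $A^{(j)}$ is a block of width less than $s$. The restriction of $f$ is a run of $A^{(j)}$ of length one from some tuple $\bar u_j$ to $\tau^{\delta_j}\bar u_j$.

Conversely, runs of the blocks $A^{(j)}$ of a common length $n'$ combine into a run of $A$ of length $n'(t'-t)$. In each repetition of the loop, send the dead elements to the same anchors as $f$ does, and map each part by its own run. This preserves atoms, because no atom has live elements in two parts.

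*Step 2: Realizing arbitrary displacements.* Put $n'=y^{(5s+2)c_{s-1}}$. Suppose that part $j$ moves. By Lemma 8.1, $A^{(j)}$ has a run in $2T$ from $\iota_1\bar u_j$ to a shift of $\iota_2\bar u_j$. The block $2B$ is cuttable by Lemma 4.4(2), and
$$\|A^{(j)}\|+\|2B\|+2\ \le\ 2QLz\ \le\ y^{5s+2}.$$
By the induction hypothesis, there is such a run of length at most $n'$.

Composing it with the maps $\mathrm{fold}_e$ gives runs in $T$ from $\bar u_j$ to every shift of $\bar u_j$. We can make their length exactly $n'$ by appending copies of the run of length one and adjusting $e$. If part $j$ does not move, then repeating the run of length one leads from $\bar u_j$ to itself.

Combining the parts as in Step 1, we obtain the following.

> (∗) Let $\mathbf e$ be any integer vector that vanishes on the parts that do not move in $[t,t']$. Then $A$ has a run from $f(I_t)$ to $\tau^{\mathbf e}f(I_t)$ of length at most $\ell:=n'y^{5s+1}$.

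*Step 3: Exchanging many loops for one jump.* Suppose that $m-1\ge(Q+1)(2^s\ell+1)$. Divide the inner interfaces into groups of $Q+1$ consecutive ones. By Lemma 7.5, we obtain $2^s\ell+1$ disjoint loops, each of length at most $QL$.

There are at most $2^s$ sets of parts. So some $d>\ell$ of these loops have the same set of moving parts. List them from left to right as $[p_i,p_i']$, with displacements $\boldsymbol\delta_i$, for $i=1,\dots,d$. Put
$$\mathbf e_i=\boldsymbol\delta_{i+1}+\dots+\boldsymbol\delta_d\qquad(0\le i\le d).$$
Then $\mathbf e_d=0$, and
$$\tau^{\mathbf e_{i-1}}f(I_{p_i})=\tau^{\mathbf e_i}f(I_{p_i'})\qquad(1\le i\le d).\tag{†}$$

Build a new run from the following pieces, in order.

1. Follow $f$ up to $I_{p_1}$.
2. Use (∗) for the first loop, with $\mathbf e=\mathbf e_0$.
3. For $i=1,\dots,d-1$, follow $f$ on $[p_i',p_{i+1}]$, with each part $Y_j$ shifted by the $j$-th entry of $\mathbf e_i$. This is a homomorphism by Lemma 7.2.
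4. Follow $f$ from $I_{p_d'}$ to the end.

By (†), consecutive pieces agree at their common ends. We have removed at least $d>\ell$ copies of $A$ and inserted at most $\ell$. This contradicts the minimality of $f$. Therefore
$$m\le(Q+1)(2^s\ell+1)\le y^{(5s+2)c_{s-1}+11s+3}\le y^{21sc_{s-1}},$$
which proves the claim.

To finish, apply Theorem 8.2 to the types of the segments $[t,t+1]$ of $f$. Let $L_i$ be the largest length of a segment covered by a node of height at most $i$, so that $L_0=1$. A node has at most two children, or its children form a uniform stretch. The claim thus gives
$$L_{i+1}z\le(L_iz)^{22sc_{s-1}}.$$
The tree has height at most $9(2s)^{2s}$. Hence $f$ has length at most $z^{c_s}$. ∎

## 9 Deciding Uniform Boundedness

**Theorem 9.1 (Decidability).** *Uniform boundedness of a linear sirup $r$ of arity $k$ is decidable in nondeterministic time $(k!\,|r|)^{O(c_k)}$. In particular, the problem is in 3NEXPTIME.*

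*Proof.* First compute $B=B_r$. By Lemma 4.5, a class is finite iff exploring it reveals at most $k$ edges. Since $\sigma^\kappa$ fixes each infinite class, two vertices with infinite classes lie in the same class iff they are connected in the finite quotient of $\Gamma$ by $\sigma^\kappa$. So $B$ is computable in time polynomial in $k!\,|r|$.

Let $T=B^{\mathbb Z}$. The procedure guesses a length $n\le(3\|B\|+2)^{c_k}$ and a map from $B^n$ to $2T$ that uses only positions in $[-n\|B\|,\,n\|B\|]$. It accepts if this map is a run from $\iota_1(I_0)$ to $\iota_2(I_0)$.

If it accepts, then $r$ is uniformly bounded, by Lemma 4.4(1) and Theorem 4.6.

Conversely, let $r$ be uniformly bounded. Then $B$ and $2B$ are cuttable, and $B$ has a run in $2T$ from $\iota_1(I_0)$ to a shift of $\iota_2(I_0)$. Theorem 8.3, applied with target $2B$, gives such a run whose length $n$ is within the stated bound. Shifting the second half of $2T$ makes it end exactly in $\iota_2(I_0)$.

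Each component of $G[0,n]$ has at most $n\|B\|$ elements. Those that meet an end of the run contain an element at position $0$. By Lemma 7.2, the other live components can be relocated to contain one as well. The resulting run is among the guesses. ∎

**Theorem 9.2 (Fixed arity).** *For every fixed $k\ge2$, uniform boundedness of linear sirups of arity $k$ is NP-complete.*

*Proof.* Membership follows from Theorem 9.1. Hardness is already known for $k=2$ [15]; we include a short reduction from 3-colourability.

For a graph $F$ and variables $a,b$, let $F[a,b]$ be the following conjunction over fresh variables $w_v$, one for each vertex $v$. It contains $E(w_u,w_v)$ for all adjacent $u,v$, and it contains $\mathit{In}(a,w_v)$ and $\mathit{Out}(w_v,b)$ for all $v$. Let $\triangle$ be the triangle. Given a connected graph $F$ with at least one edge, consider
$$P(x,z)\leftarrow P(y,z),\ F[x,y],\ \triangle[x,z],\ \triangle[z,y],\ \triangle[z,z].$$

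Suppose that $F$ is 3-colourable. Then $\triangle[a,b]$ implies $F[a,b]$. So every nonempty path from $(a,c)$ to $(a',c)$ can be replaced by $(a,c)\to(c,c)\to(a',c)$, and the rule is uniformly bounded.

Suppose that $F$ is not 3-colourable. In the unfolding, the $E$-components are triangles and copies of $F$. Each application of the rule must map $F$ into a copy of $F$. The atoms $\mathit{In}$ and $\mathit{Out}$ then force it to advance by exactly one instance. So the rule is not uniformly bounded.

For $k>2$, add arguments that the rule passes on unchanged. ∎

## 10 Conclusion

Uniform boundedness is decidable for one linear rule of any arity, and it is undecidable for several linear rules already at arity two. The two results differ for a structural reason. With one rule, a shortcut must map the rule's own unfolding into itself, so any shortcut also gives moving strands a way to jump. With several rules, one rule can trace a path while others compute on it.

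For unbounded arity, our results place the problem for linear sirups between NP and 3NEXPTIME. We have not determined its exact complexity.

## References

1. S. O. Aanderaa and H. R. Lewis. Linear sampling and the ∀∃∀ case of the decision problem. *J. Symbolic Logic* 39, 1974.
2. M. Bojańczyk and M. Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. In *LICS*, 2016.
3. A. K. Chandra and P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. In *STOC*, 1977.
4. S. S. Cosmadakis, H. Gaifman, P. C. Kanellakis, and M. Y. Vardi. Decidable optimization problems for database logic programs. In *STOC*, 1988.
5. H. Gaifman, H. G. Mairson, Y. Sagiv, and M. Y. Vardi. Undecidable optimization problems for database logic programs. *J. ACM* 40, 1993.
6. R. Greenfeld and T. Tao. Undecidability of translational monotilings. arXiv:2309.09504.
7. G. G. Hillebrand, P. C. Kanellakis, H. G. Mairson, and M. Y. Vardi. Undecidable boundedness problems for Datalog programs. *J. Logic Programming* 25, 1995.
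8. Y. E. Ioannidis. A time bound on the materialization of some recursively defined views. *Algorithmica* 1, 1986.
9. J. Marcinkowski. Achilles, Turtle, and undecidable boundedness problems for small DATALOG programs. *SIAM J. Comput.* 29, 1999.
10. C. Matheja, J. Pagel, and F. Zuleger. A decision procedure for guarded separation logic: Complete entailment checking for separation logic with inductive definitions. *ACM Trans. Comput. Log.* 24, 2023. Earlier version: arXiv:2002.01202.
11. M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
12. J. F. Naughton. Data independent recursion in deductive databases. *J. Comput. Syst. Sci.* 38, 1989.
13. J. F. Naughton and Y. Sagiv. A decidable class of bounded recursions. In *PODS*, 1987.
14. I. Simon. Factorization forests of finite height. *Theoret. Comput. Sci.* 72, 1990.
15. M. Y. Vardi. Decidability and undecidability results for boundedness of linear recursive queries. In *PODS*, 1988.

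## A Appendix

### A.1 Proof of Lemma 5.3

*Claim.* The ruler avoids $R_p$ for $p\in\{11,13\}$.

*Proof.* The substitution $\mu_p$ maps factors of $\rho_p$ to factors of $\rho_p$. So it suffices to show that two factors of $\rho_p$ of equal length have no conflict.

Such a pair compares $\lambda_p(z)$ with $\lambda_p(z+d)$ for $z$ in an interval. If $d=0$, there is no mismatch. Otherwise, write $d=p^nd'$ with $p\nmid d'$. There is no mismatch at $z$ unless $z=p^nz'$ for an integer $z'$. There is a mismatch at $p^nz'$ whenever $z'\not\equiv0$ and $z'\not\equiv-d'$ modulo $p$, since the two digits then differ. Thus the values of $z'$ without a mismatch lie in two residue classes modulo $p$.

Take four consecutive mismatches $p^nz_0<\dots<p^nz_3$ whose gaps are congruent modulo $3$. Each difference $z_{i+1}-z_i$ is at most $3$. Since $p^n$ is invertible modulo $3$, the three differences are equal.

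If they were $2$, then $z_0+1$, $z_0+3$ and $z_0+5$ would have no mismatch. If they were $3$, the same would hold for $z_0+1$, $z_0+2$ and $z_0+4$. Either case involves three distinct residues modulo $p$, which is impossible. So $z_i=z_0+i$.

The two words therefore give $\mathrm{lev}(n)$-windows, with phases $z_0$ and $z_0+d'$. There is no conflict. ∎

### A.2 Proof of Lemma 5.4

*Claim.* A bi-infinite word $u$ that avoids $R_{11}\cup R_{13}$ contains every factor of $\rho$.

*Proof.* Say that $v\colon\mathbb Z\to\Lambda_p$ has *depth $n$ with origin $\theta$* if $v(z)=\lambda_p(z-\theta)$ for all $z\not\equiv\theta\pmod{p^n}$. Only the residue of $\theta$ modulo $p^n$ matters. Every word has depth $0$. We show that $v=u_p$ has every depth.

Suppose that $v$ has depth $n$. After translating, we may assume that its origin is $0$. Let $v'=\mu_p(v)$, where the image of $v(z)$ occupies the positions $pz-p+1,\dots,pz$. Then $v'$ has depth $n+1$ with origin $0$.

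No factor of $v'$ has a conflict with a factor of $v$ of equal length. Indeed, we could extend both factors equally until the first is the $\mu_p$-image of a factor of $v$. This would preserve the conflict and give a pair in $R_p$.

Fix $z\in\mathbb Z$. For $e\in\{1,\dots,p-4\}$, compare $v'$ on $[p^ne,\,p^n(e+3)]$ with $v$ on $[p^nz,\,p^n(z+3)]$. These factors agree at all offsets not divisible by $p^n$. At offset $p^ni$, for $0\le i\le3$, the first factor has the letter $(\mathrm{lev}(n),e+i)$.

For each $i$, at most one $e$ makes this letter equal to $v(p^n(z+i))$. Since $p-4>4$, some $e$ gives mismatches at all four offsets. These mismatches are consecutive and have equal gaps. As there is no conflict, both quadruples are $\ell$-windows for one $\ell$. An $\ell$-window has at least three letters of level $\ell$, so $\ell=\mathrm{lev}(n)$.

Thus, for every $z$, the letters $v(p^n(z+i))$ with $0\le i\le3$ form a $\mathrm{lev}(n)$-window. Let $e_z$ be its phase. The windows for $z$ and $z+1$ share three letters, and each window leaves at most one of them unconstrained. A letter constrained by both gives $e_{z+1}=e_z+1$.

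Hence there is a $\theta$ such that $v(p^nz)=(\mathrm{lev}(n),(z-\theta)\bmod p)$ for all $z\not\equiv\theta\pmod p$. This means that $v$ has depth $n+1$ with origin $p^n\theta$.

Finally, given $m$, choose $n$ with $11^n>m$. By the Chinese remainder theorem, the two tracks of $u$ have depth $n$ with a common origin $\theta$. Then $u(\theta+1)\cdots u(\theta+m)$ is the prefix of $\rho$ of length $m$. ∎

### A.3 Proof of Lemma 5.5

*Claim.* Two factors of $\rho$ form a pair in $R_M$ iff $M$ halts.

*Proof.* Consider a pair of factors of $\rho$, factorized according to (M3). Let $H_i$ and $O_i$ be the positions in $\rho$ of the last letters of the active and the passive piece of stage $i$. Since the two words exchange roles at each stage, with $(a,b)=(a_i,b_i)$ we have
$$O_i=H_{i-1}+at,\qquad H_i=O_{i-1}+bt$$
for some $t\ge1$. Consequently,
$$\Delta:=bH_{i-1}-aO_{i-1}=bO_i-aH_i.\tag{‡}$$
We use the following invariant:

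> For both primes $p$, the value of counter $p$ after $i$ instructions is $\nu_p(H_i)$, and $\nu_p(O_i)\ge\nu_p(H_i)+2$.

Fix $p$ and write $\nu=\nu_p$. Note that $\nu(a),\nu(b)\in\{0,1\}$. If the invariant holds at stage $i-1$, with counter value $n$, then $\nu(bH_{i-1})<\nu(aO_{i-1})$. Hence $\Delta\ne0$ and $\nu(\Delta)=n+\nu(b)$.

*Soundness.* Suppose that (M1)–(M4) hold. The invariant holds at stage $0$ by (M1) and (M2). Assume it at stage $i-1$. By (M4) and (M2),
$$\nu(aH_i)\equiv\nu(\Delta),\qquad \nu(bO_i)\equiv\nu(\Delta)+2+\nu(b)-\nu(a)\not\equiv\nu(\Delta)\pmod4 .$$
So the two terms on the right of (‡) have different valuations, and the smaller one equals $\nu(\Delta)$. This forces $\nu(aH_i)=\nu(\Delta)<\nu(bO_i)$.

It follows that $\nu(H_i)=n+\nu(b)-\nu(a)$, which is the updated counter value. This number is nonnegative, so a decrement is enabled. A zero test is enabled by (M4), because level $0$ means valuation $0$.

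Moreover, $\nu(O_i)>n\ge\nu(H_i)-1$. Thus $\nu(O_i)-\nu(H_i)$ is nonnegative, and by (M2) it is congruent to $2$ modulo $4$. So it is at least $2$, and the invariant holds at stage $i$. The chosen instructions therefore form a halting computation.

*Completeness.* Take a halting computation, and let $n_{i,p}$ be the value of counter $p$ after $i$ instructions. We construct positions with $\nu_p(H_i)=n_{i,p}$ and $\nu_p(O_i)=n_{i,p}+2$ for both primes. Start with $H_0=1$ and $O_0=143^2$.

At stage $i$, choose any $O_i>H_{i-1}$ with the required valuations. The speed $a$ divides $O_i$. It also divides $H_{i-1}$, because a decrement is only executed on a positive counter. So $t=(O_i-H_{i-1})/a$ is a positive integer, and we put $H_i=O_{i-1}+bt$. Then
$$\nu_p(\Delta)=n_{i,p}+\nu_p(a)<n_{i,p}+2+\nu_p(b)=\nu_p(bO_i).$$
By (‡), $\nu_p(aH_i)=\nu_p(\Delta)$, and hence $\nu_p(H_i)=n_{i,p}$.

The factors of $\rho$ that start at $H_0$ and $O_0$ and are divided at these positions satisfy (M1)–(M4). ∎
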